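\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Strict convexity and analyticity of the rate function for random walks on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large deviation rate function of the distance travelled by a non-elementary random walk with bounded jumps on a Gromov hyperbolic space. The space need not be proper and the walk need not be symmetric. We show that the rate function is continuously differentiable in the interior of its domain, and strictly convex outside at most one segment issuing from the origin, on which it is affine. Outside this segment it is real analytic if the space is CAT$(-1)$ or a locally finite graph. Examples show that the segment does occur, and that in a general hyperbolic space the rate function may be nowhere analytic.
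\end{abstract}

\section{Introduction}

This work determines the shape of the large deviation rate function of a random walk on a Gromov hyperbolic space $X$. Let $Z_n=g_1\cdots g_n$ be a product of independent identically distributed isometries of $X$, and let $|Z_n|=d(o,Z_no)$. We consider the Hamiltonian and the Lagrangian
\begin{equation}\label{HL}
H(\lambda)=\lim_{n\to\infty}\frac1n\log\E\, e^{\lambda|Z_n|},\qquad
L(\zeta)=\sup_{\lambda\in\mathbb R}\big(\lambda\zeta-H(\lambda)\big),
\end{equation}
and ask whether $L$ is strictly convex and whether it is analytic. The setting includes hyperbolic groups, mapping class groups acting on curve graphs, and products of random matrices in $SL_2(\mathbb R)$.

Boulanger, Mathieu, Sert and Sisto \cite{BMSS} proved that $|Z_n|/n$ satisfies a large deviation principle with a convex rate function, and left its finer regularity open. A second order expansion at one point, the drift, was obtained in \cite{AMS}. The recent paper \cite{Co} discusses strict convexity to the right of the drift, and notes how little is known about analyticity for isometric actions of discrete groups.

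More is known in special geometries. A spectral gap at $\lambda=0$ is available for matrices \cite{LP} and for hyperbolic groups \cite{Bj,Go17}. For matrices it persists for all $\lambda\ge0$, see \cite{GLP}. For $\lambda>0$, differentiability can also be derived from submultiplicativity, as in \cite{Fe}.

Negative $\lambda$, which govern the deviations below the drift, are harder, because the weight $e^{\lambda|Z_n|}$ then rewards cancellations. The spectral results for matrices that we know, see \cite{Ru}, are confined to an interval adjacent to zero. Finer information comes from Green function estimates for finitely supported walks on free groups \cite{La} and for symmetric walks on hyperbolic groups \cite{Go14,SWX}. These estimates rely on a proper action and on an irreducible walk.

We treat all $\lambda$, for every non-elementary walk with bounded jumps. Let $\Gamma=\{\lambda: H(\lambda)>\inf H\}$. We prove that $H$ is continuously differentiable on $\Gamma$, and strictly convex there unless $|Z_n|$ is deterministic up to a bounded error. If $X$ is CAT$(-1)$ or a locally finite graph, then $H$ is analytic on $\Gamma$. So in these spaces the only possible phase transition is the one at which $H$ becomes constant. The resulting description of $L$ is Theorem \ref{t_main}. To our knowledge, strict convexity below the drift is new in this generality, and analyticity on all of $\Gamma$ is new even for $SL_2(\mathbb R)$.

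Both restrictions in this description are needed. For a walk generated by two matrices, $L$ can be affine on a segment $[0,\zeta_0]$. For a suitable hyperbolic metric on the free group, $L$ is nowhere analytic. We do not treat unbounded jumps, and we do not decide analyticity for curve graphs.

The guiding idea comes from the work of Piatnitski, Pirogov and Zhizhina \cite{PPZ} on jump processes in periodic media. Their Hamiltonian is either a constant, which is the cost of staying in place, or a simple isolated eigenvalue of an exponentially transformed generator. In the second case strict convexity is obtained by differentiating the eigenvalue problem twice, and the first case produces affine segments of the Lagrangian that start at the origin. We establish the same alternative without a periodicity cell. When $H(\lambda)>\inf H$, slow stretches of a trajectory are exponentially unlikely under the tilted law. We use this to cut the trajectory into pieces with exponential tails, and apply the spectral argument to the operator induced on these pieces.

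Several tools are borrowed. Gluing trajectories by powers of loxodromic elements is taken from \cite{BMSS,Go22}. The insertion argument follows Kesten's pattern theorem \cite{Ke}, and the decomposition into irreducible pieces follows the Ornstein--Zernike theory \cite{CC,CIV}.

Section \ref{s_setup} contains the assumptions, and Section \ref{s_geo} recalls some hyperbolic geometry. In Section \ref{s_tilt} we study the tilted trajectories and construct the decomposition. Section \ref{s_ham} establishes the properties of the Hamiltonian and the Lagrangian. The two examples are in Section \ref{s_ex}.

\section{Problem setup}\label{s_setup}

Let $(X,d)$ be a geodesic metric space with base point $o$, and put $(x|y)_p=\frac12\big(d(p,x)+d(p,y)-d(x,y)\big)$. We assume that for some $\delta>0$
\begin{equation}\label{hyp}
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta\qquad\hbox{for all }x,y,z,p\in X.
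\end{equation}
Let $G$ be a countable group of isometries of $X$, let $|g|=d(o,go)$, and let $\mu$ be the law of the increments $g_i\in G$. The jumps are bounded: for some $D\ge1$,
\begin{equation}\label{bdd}
|g|\le D\qquad\hbox{for all }g\in\operatorname{supp}\mu .
\end{equation}
The walk is non-elementary: the semigroup generated by $\operatorname{supp}\mu$ contains two loxodromic elements $a$, $b$ with disjoint pairs of fixed points at infinity. These assumptions are in force throughout.

A \emph{word} is a finite sequence $\gamma=(g_1,\dots,g_n)$ of elements of $\operatorname{supp}\mu$. It has length $n(\gamma)=n$, probability $\mu(\gamma)=\prod\mu(g_i)$, points $x_k=g_1\cdots g_ko$ for $0\le k\le n$, and displacement $|\gamma|=d(x_0,x_n)$. We call $\mu$ \emph{arithmetic} if, for some $v$, the quantity $|\gamma|-v\,n(\gamma)$ is bounded over all words. In that case $H(\lambda)=v\lambda$.

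The limit in \eqref{HL} exists by subadditivity for $\lambda\ge0$ and by superadditivity for $\lambda\le0$. The function $H$ is convex, nondecreasing and Lipschitz. By \cite{BMSS}, the sequence $|Z_n|/n$ satisfies the large deviation principle with a convex rate function that vanishes only at the drift, and the drift is positive. By Varadhan's lemma this rate function is $L$. Hence $H_*:=\inf H=-L(0)<0$, and
$$
\Gamma=\{\lambda:H(\lambda)>H_*\}=(\lambda_0,\infty),\qquad -\infty\le\lambda_0<0 .
$$

For analyticity we use one of two additional conditions.
\begin{itemize}
\item[(S)] There is $\varsigma>0$ such that for all $x,y,z,w$ in the orbit $Go$
$$
e^{\varsigma(d(x,y)+d(z,w))}\le e^{\varsigma(d(x,z)+d(y,w))}+e^{\varsigma(d(x,w)+d(y,z))}.
$$
\item[(F)] $X$ is a locally finite graph with unit edges, $o$ is a vertex, and $G$ acts by automorphisms.
\end{itemize}
Condition (S) is the strong hyperbolicity of \cite{NS}, where it is shown to hold in every CAT$(-1)$ space. Condition (F) covers all word metrics on hyperbolic groups.

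Replacing $\mu$ by a convolution power multiplies $H$ by a constant and does not affect arithmeticity. Passing also to powers of $a$ and $b$, we may therefore assume that $a,b\in\operatorname{supp}\mu$. We have $|a^j|,|b^j|\to\infty$, and there is $C_0\ge0$ such that
\begin{equation}\label{ab}
(a^io|b^jo)_o\le C_0\ \ (i,j\in\mathbb Z),\qquad
(u^{-i}o|u^jo)_o\le C_0\ \ (u\in\{a,b\},\ i,j\ge0).
\end{equation}
By \eqref{hyp} and the first bound, for each $x\in X$ there is $u\in\{a,b\}$ with
\begin{equation}\label{select}
(x|u^jo)_o\le C_0+\delta\qquad\hbox{for all }j\in\mathbb Z .
\end{equation}

\section{Paths in a hyperbolic space}\label{s_geo}

The two lemmas of this section are standard; compare \cite{Go22} for the second. We include the proofs to fix the constants. Put $\kappa=(\log2)/(2\delta)$ and $r(m)=D+\kappa^{-1}\log(2m)$.

\begin{lemma}\label{l_near}
For all points $p,z_0,\dots,z_m$ with $m\ge1$,
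\begin{equation}\label{frink}
e^{-\kappa(z_0|z_m)_p}\le2\sum_{i=1}^me^{-\kappa(z_{i-1}|z_i)_p}.
\end{equation}
If $d(z_{i-1},z_i)\le D$ for all $i$, then each point of a geodesic $[z_0,z_m]$ is within distance $r(m)$ of some $z_i$.
\end{lemma}
\begin{proof}
The function $\sigma(x,y)=e^{-\kappa(x|y)_p}$ satisfies $\sigma(x,z)\le\sqrt2\max\{\sigma(x,y),\sigma(y,z)\}$. Let $\Sigma$ be the sum in \eqref{frink}. Choose a link $(z_i,z_{i+1})$ such that the links before it and the links after it each contribute at most $\Sigma/2$. By induction on $m$, the value of $\sigma$ on each of the at most three resulting parts is at most $\Sigma$. Hence $\sigma(z_0,z_m)\le2\Sigma$. For the second claim take $p\in[z_0,z_m]$. Then $(z_0|z_m)_p=0$, while $(z_{i-1}|z_i)_p\ge d(p,z_i)-D$.
\end{proof}

\begin{lemma}\label{l_chain}
Let $(y_{i-1}|y_{i+1})_{y_i}\le K$ for $0<i<m$, and let $d(y_i,y_{i+1})>2K+3\delta$ for $0<i<m-1$. Then $(y_0|y_m)_{y_i}\le K+2\delta$ for $0<i<m$.
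\end{lemma}
\begin{proof}
Suppose that $(y_0|y_{i+1})_{y_i}\le K+\delta$ for some $0<i<m-1$. Then
$$
(y_0|y_i)_{y_{i+1}}=d(y_i,y_{i+1})-(y_0|y_{i+1})_{y_i}>K+2\delta,
$$
and \eqref{hyp} gives $(y_0|y_{i+2})_{y_{i+1}}\le K+\delta$. By induction, $(y_0|y_{i+1})_{y_i}\le K+\delta$ for all $0<i<m$. By symmetry, $(y_{i+1}|y_m)_{y_i}>K+2\delta$ for $0<i<m-1$. One more application of \eqref{hyp} gives the claim.
\end{proof}

A time $k$ of a word is \emph{$K$-good} if $(x_i|x_j)_{x_k}\le K$ for all $i\le k\le j$. Two words $\gamma,\gamma'$ are \emph{$K$-compatible} if their junction is a $K$-good time of $\gamma\gamma'$. If a word is divided into subwords at $N$ times that are $K$-good, then
\begin{equation}\label{add}
\sum_i|\gamma_i|-2KN\le|\gamma|\le\sum_i|\gamma_i| .
\end{equation}
We apply Lemma \ref{l_chain} to the sequence formed by two points of a word and the junctions between them, and obtain the following.

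\begin{corollary}\label{c_glue}
If consecutive words among $\gamma_1,\dots,\gamma_m$ are $K$-compatible, and $|\gamma_i|>2K+3\delta$ for $1<i<m$, then all junctions of $\gamma_1\cdots\gamma_m$ are $(K+2\delta)$-good.
\end{corollary}

\section{Trajectories under the exponential tilt}\label{s_tilt}

In this section $\lambda\in\Gamma$ is fixed and $h=H(\lambda)$. A set $\mathcal W$ of words is \emph{negligible} if
$$
\limsup_{n\to\infty}\frac1n\log\sum_{\gamma\in\mathcal W,\ n(\gamma)=n}\mu(\gamma)e^{\lambda|\gamma|}<h .
$$

\subsection{Slow stretches and regular times}

Since $h>H_*$, there is $\lambda'<\lambda$ with $H(\lambda')<h$. Put $c_0=(h-H(\lambda'))/3$, and choose $\eps_0\in(0,1]$ with $(\lambda-\lambda')\eps_0\le c_0$. A word is \emph{slow} if $|\gamma|\le\eps_0n(\gamma)$, and \emph{fast} otherwise. For all large $m$,
\begin{equation}\label{slow}
\E\big[e^{\lambda|Z_m|};\,|Z_m|\le\eps_0m\big]\le e^{c_0m}\,\E\, e^{\lambda'|Z_m|}\le e^{(h-c_0)m}.
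\end{equation}
This is the only consequence of $\lambda\in\Gamma$ that we need.

Let $\eps=\eps_0/20$. Given $A>0$, a time $k$ of a word is \emph{regular} if
$$
d(x_i,x_j)\ge\eps(j-i)-A\qquad\hbox{for all }i\le k\le j .
$$

\begin{lemma}\label{l_reg}
If $A$ is large enough, the set of words $\gamma$ with fewer than $n(\gamma)/2$ regular times is negligible.
\end{lemma}
\begin{proof}
Let $\theta=\eps_0/(3D)$, and let $T$ be large. We first divide an arbitrary word into pieces along which the distance is almost additive.

Consider a fast word of length $m\ge T$. By Lemma \ref{l_near}, one of its points is within $r(m)$ of the midpoint of a geodesic joining its ends. Split the word at this point. The two parts have lengths
$$
m_1,m_2\ge\big(\eps_0m/2-r(m)\big)/D\ge\theta m .
$$
The sum of their displacements exceeds the original displacement by at most $2r(m)$, and $2r(m)\le\sqrt{m_1}+\sqrt{m_2}-\sqrt m$ when $T$ is large.

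Start from a word $\gamma$ of length $n\ge T$ and repeat this operation as long as possible. We obtain $\gamma=\gamma_1\gamma_2\cdots$, where all pieces have length at least $\theta T$, all fast pieces have length less than $T$, and
\begin{equation}\label{almost}
|\gamma|\le\sum_i|\gamma_i|\le|\gamma|+\sum_i\sqrt{n(\gamma_i)}\le|\gamma|+\eta n,\qquad\eta=(\theta T)^{-1/2}.
\end{equation}
We take $T$ so large that $\eta\le\eps$. Let $\sigma$ be the total length of the slow pieces.

Suppose that $\gamma$ has fewer than $n/2$ regular times. The other times are covered by intervals $J=[i,j]$ with $d(x_i,x_j)<\eps|J|-A$, where $|J|=j-i$. In particular $|J|>A/\eps$. A minimal subcover splits into two families of pairwise disjoint intervals. So, if $A\ge4\eps$, there are $N\le\eps n/A$ disjoint intervals of this kind with $\sum|J|\ge n/5$.

Let $J'$ be the union of the pieces contained in $J$. The sets $J\setminus J'$ have total length at most $2TN+\sigma$. The fast pieces inside the intervals $J'$ have total length at least $n/5-2TN-\sigma$. The displacement along $J'$ is at most $\eps|J|+D|J\setminus J'|$. By \eqref{almost} and the triangle inequality, the sum of $|\gamma_i|$ over the pieces inside the $J'$ exceeds the sum of the displacements along the $J'$ by at most $\eta n$. Therefore
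$$
\eps_0\big(n/5-2TN-\sigma\big)\le\eps n+D(2TN+\sigma)+\eta n,
$$
which gives $2TN+\sigma\ge\eps_0n/(20D)$. If $A$ is large in terms of $T$, it follows that $\sigma\ge c_1n$, where $c_1=\eps_0/(40D)$ does not depend on $T$.

By \eqref{almost}, $e^{\lambda|\gamma|}\le e^{|\lambda|\eta n}\prod_ie^{\lambda|\gamma_i|}$ for either sign of $\lambda$. Fix the lengths of the pieces and their labels, slow or fast. There are at most $e^{o_T(1)n}$ choices, where $o_T(1)\to0$ as $T\to\infty$. Now sum over the pieces independently. A slow piece of length $m$ contributes at most $e^{(h-c_0)m}$ by \eqref{slow}, and a fast one at most $e^{(h+o_T(1))m}$. The total is at most $\exp\{(h-c_0c_1+o_T(1))n\}$. It remains to fix a large $T$, and then $A$.
\end{proof}

From now on $A$ is fixed.

\begin{lemma}\label{l_good}
There is $K\ge C_0+\delta$ with the following property. If the junction of a word $\gamma'\gamma''$ is a regular time, then it is $K$-good. Moreover, there are $u,u'\in\{a,b\}$ such that the pairs $(\gamma',u^j)$ and $(u'^j,\gamma'')$ are $K$-compatible for all $j\ge0$.
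\end{lemma}
\begin{proof}
Let $k$ be the junction. We have $d(x_k,x_i)\ge\eps|i-k|-A$, so the sum in \eqref{frink} with base point $x_k$ is dominated by a geometric series. Hence, for a constant $C_1$ and all $m\ge0$,
\begin{equation}\label{dir}
(x_i|x_{i'})_{x_k}\ge\eps m-C_1\qquad\hbox{if }i,i'\le k-m\ \hbox{ or }\ i,i'\ge k+m .
\end{equation}

Let $m$ be large, and suppose that $(x_i|x_j)_{x_k}\ge\eps m-C_1$ for some $i\le k\le j$. Replace $i$ by $\max\{i,k-m\}$ and $j$ by $\min\{j,k+m\}$. By \eqref{dir} and \eqref{hyp}, the product remains at least $q=\eps m-C_1-2\delta$. The points of $[x_k,x_i]$ and $[x_k,x_j]$ at distance $q$ from $x_k$ are then within $4\delta$ of each other. Lemma \ref{l_near} gives times $i'\le k\le j'$ with
$$
d(x_{i'},x_{j'})\le4\delta+2r(m),\qquad j'-i'\ge2(q-r(m))/D .
$$
For a large $m$, depending only on the constants, this contradicts regularity. So $k$ is good with a uniform constant.

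Now choose $m_0$ with $\eps m_0-C_1>C_0+2\delta$. Translate the points so that the group element at time $k$ is the identity and $x_k=o$. Choose $u$ by \eqref{select} for $x=x_0$. For $i\le k-m_0$, \eqref{dir} and \eqref{hyp} give $(x_i|u^jo)_o\le C_0+2\delta$. For the other $i\le k$ this product is at most $Dm_0$. The letter $u'$ is chosen in the same way.
\end{proof}

\subsection{Markers}

Let $R$ be a large integer. A \emph{marker} in a word is an occurrence of the subword $s=a^Rb^R$. No proper prefix of $s$ is a suffix of $s$, so distinct markers do not overlap. A marker is \emph{$K'$-good} if both its end times are $K'$-good. Put $K_*=3K+2\delta$. This constant does not depend on $R$.

\begin{proposition}\label{p_pattern}
For every sufficiently large $R$, the set of words with at most two $K_*$-good markers is negligible.
\end{proposition}
\begin{proof}
Let $|a^R|,|b^R|>2K+3\delta$, and fix an integer $\Delta$ with $\eps\Delta-A>2K+3\delta$. By Lemma \ref{l_reg} it is enough to consider the set $\mathcal W_n$ of words of length $n$ that have at most two $K_*$-good markers and at least $n/2$ regular times. For each $\gamma\in\mathcal W_n$ fix a set of $\lceil n/(2\Delta)\rceil$ regular times that are at least $\Delta$ apart.

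Choose $N=\lfloor\alpha n\rfloor$ of these times, with $\alpha>0$ small. At each of them insert the word $u^Ra^Rb^Ru'^R$, with $u,u'$ given by Lemma \ref{l_good}. The new word $\tilde\gamma$ has length $n+4RN$. It is a concatenation of $N+1$ segments of $\gamma$ and $4N$ powers of $a$ or $b$. Consecutive parts are $K$-compatible, by Lemma \ref{l_good} and \eqref{ab}. By regularity, each inner segment has displacement at least $\eps\Delta-A$. So, by Corollary \ref{c_glue}, all junctions of $\tilde\gamma$ are $(K+2\delta)$-good. Applying \eqref{add} to both words, we get
\begin{equation}\label{cost}
\mu(\tilde\gamma)e^{\lambda|\tilde\gamma|}\ge e^{-C_2N}\mu(\gamma)e^{\lambda|\gamma|},
\end{equation}
where $C_2$ does not depend on $n$ or $\alpha$.

Next we bound the number of ways in which a given $\tilde\gamma$ can arise. Let $[k_1,k_2]$ be one of the segments of $\gamma$, and let $k\in[k_1,k_2]$ correspond to a $(K+2\delta)$-good time of $\tilde\gamma$. For $i\le k\le j$ put $i'=\max\{i,k_1\}$ and $j'=\min\{j,k_2\}$. Since $k_1$ and $k_2$ are $K$-good in $\gamma$,
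\begin{align*}
d(x_i,x_j)&\ge d(x_i,x_{i'})+d(x_{i'},x_{j'})+d(x_{j'},x_j)-4K\\
&\ge d(x_i,x_k)+d(x_k,x_j)-4K-2(K+2\delta).
\end{align*}
Thus $k$ is $K_*$-good in $\gamma$. It follows that at most two $(K+2\delta)$-good markers of $\tilde\gamma$ lie inside the segments of $\gamma$. Each inserted word meets at most three markers. So $\tilde\gamma$ has at most $3N+2$ markers that are $(K+2\delta)$-good. The $N$ inserted markers are among them, and they determine both $\gamma$ and the insertion times. Hence $\tilde\gamma$ arises in at most $2^{3N+2}$ ways.

There are at least $(2\Delta\alpha)^{-N}$ choices of insertion times. Summing \eqref{cost} gives
$$
\sum_{\gamma\in\mathcal W_n}\mu(\gamma)e^{\lambda|\gamma|}\le4\big(16\Delta\alpha e^{C_2}\big)^N\,\E\, e^{\lambda|Z_{n+4RN}|}.
$$
The exponential rate of the right-hand side is $h+\alpha\log(16\Delta\alpha e^{C_2+4Rh})$, which is less than $h$ for small $\alpha$.
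\end{proof}

\subsection{Decomposition into irreducible words}

Good markers do not give an exact product structure, because each use of \eqref{hyp} changes the constant. We replace goodness by a condition that is preserved under concatenation. Put
$$
B=C_0+2\delta,\qquad K_1=K_*+B+\delta,\qquad\rho=\min\{|a^R|,|b^R|\}-K_1-C_0 .
$$
We fix $R$ so large that Proposition \ref{p_pattern} holds and $\rho>5B+1$.

Let $P,M,Q$ be the points of a word at the start, the middle and the end of a marker, so that $(P|Q)_M\le C_0$. A point $y\in X$ is \emph{ahead} of the marker if $(P|y)_Q\le K_1$. It is \emph{firmly ahead} if every $y'\in X$ with $(P|y')_y\le B$ is ahead. Taking $y'=y$ shows that the second property implies the first. We define \emph{behind} and \emph{firmly behind} by exchanging $P$ and $Q$.

A marker is a \emph{cut} of a word if all points from its end onwards are firmly ahead of it, and all points up to its start are firmly behind it. A cut of a word is also a cut of any subword that contains it.

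\begin{lemma}\label{l_cut}
{\rm(i)} Every $K_*$-good marker is a cut.

{\rm(ii)} If $x$ is behind a marker and $y$ is ahead of it, then $d(M,x),d(M,y)\ge\rho$ and $(x|y)_M\le B$. If in addition $(x|y')_y\le B$, then $(x|y')_M\le B$.

{\rm(iii)} Suppose that the displayed marker is a cut of $\gamma's\gamma''$. Then every cut of $\gamma's$, and every cut of $s\gamma''$, is a cut of $\gamma's\gamma''$.
\end{lemma}
\begin{proof}
(i) Let $(P|y)_Q\le K_*$ and $(P|y')_y\le B$. Then
$$
(Q|y)_P\ge d(P,Q)-K_*,\qquad(y|y')_P\ge d(P,y)-B\ge d(P,Q)-K_*-B .
$$
By \eqref{hyp}, $(Q|y')_P\ge d(P,Q)-K_1$, that is, $y'$ is ahead. The argument for the earlier points is symmetric.

(ii) We have
$$
d(M,y)\ge d(P,y)-d(P,M)\ge d(M,Q)+d(Q,y)-2K_1-2C_0 .
$$
Hence $d(M,y)\ge(y|Q)_M\ge\rho$. In the same way $d(M,x)\ge(x|P)_M\ge\rho$. Since $(P|Q)_M\le C_0$ and $\rho>B$, two applications of \eqref{hyp} give $(x|y)_M\le B$. If $(x|y')_y\le B$, then
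$$
d(M,y')\ge d(x,y')-d(x,M)\ge d(M,y)+d(y,y')-4B .
$$
So $(y|y')_M\ge\rho-2B$, and $(y'|Q)_M\ge\rho-2B-\delta>B$. As before, this gives $(x|y')_M\le B$.

(iii) Let $M$ be the middle of the displayed marker, and let $P_1$ be the start of an earlier cut of $\gamma's$. Then $P_1$ is behind the displayed marker, and $M$ is firmly ahead of the earlier one. Let $y$ be a point of $\gamma''$ and let $(P_1|y')_y\le B$. By (ii), $(P_1|y')_M\le B$, so $y'$ is ahead of the earlier marker. Thus $y$ is firmly ahead of it. The case of $s\gamma''$ is symmetric.
\end{proof}

Let $\A$ be the set of words $b^Rwa^R$ such that the cuts of $sws$ are exactly its first and last markers. By \eqref{ab} and Corollary \ref{c_glue}, $\A$ contains $b^Ra^R$. We regard $\A$ as a countable alphabet. For $\omega\in\A^k$, the symbols $n(\omega)$, $\mu(\omega)$ and $|\omega|$ refer to the concatenated word.

\begin{proposition}\label{p_dec}
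{\rm(i)} The words with at most two cuts form a negligible set.

{\rm(ii)} Concatenation is injective on $\bigcup_k\A^k$, and for $\omega\in\A^k$, $\omega'\in\A^{j}$,
\begin{equation}\label{qadd}
|\omega|+|\omega'|-2B\le|\omega\omega'|\le|\omega|+|\omega'|,\qquad|\omega|\ge k(\rho-2B).
\end{equation}
Also $|w|\ge\rho$ for all $w\in\A$.

{\rm(iii)} Every word with at least one cut has the form $\gamma=(\gamma'a^R)\,\omega\,(b^R\gamma'')$, where $\omega\in\A^k$, $k\ge0$, and each of the words $\gamma's$, $s\gamma''$ has exactly one cut. The sum of the displacements of the three factors differs from $|\gamma|$ by at most $4B$.
\end{proposition}
\begin{proof}
Statement (i) follows from Proposition \ref{p_pattern} and Lemma \ref{l_cut}(i).

For $\omega\in\A^k$ we claim that the cuts of $a^R\omega b^R=sw_1s\cdots w_ks$ are exactly the displayed markers. We argue by induction on $k$. The next to last displayed marker is a cut of the prefix that ends with it and of the suffix that starts with it. So it is a cut of the whole word, and by Lemma \ref{l_cut}(iii) so are all displayed markers. Any other cut would be a third cut of some $sw_is$. This proves the claim, and injectivity follows. The inequalities in (ii) follow from Lemma \ref{l_cut}(ii), since the letters of $\omega$ begin and end at the middles of cuts.

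For (iii), divide $\gamma$ at the middles of all its cuts. By Lemma \ref{l_cut}(iii), an additional cut of $\gamma's$, of $s\gamma''$, or of one of the words $sw_is$ would be a cut of $\gamma$. The last assertion follows again from Lemma \ref{l_cut}(ii).
\end{proof}

\section{The Hamiltonian and the Lagrangian}\label{s_ham}

\subsection{An equation for the Hamiltonian}

Fix $\lambda_1\in\Gamma$, put $h=H(\lambda_1)$, and let $\A$ be the alphabet constructed for $\lambda_1$. By Proposition \ref{p_dec}(i) and \eqref{bdd}, the sum of $\mu(\gamma)e^{\lambda|\gamma|-zn(\gamma)}$ over the words with at most two cuts converges for $(\lambda,z)$ in a neighbourhood $U$ of $(\lambda_1,h)$. Hence the sums
$$
W_k(\lambda,z)=\sum_{\omega\in\A^k}\mu(\omega)e^{\lambda|\omega|-zn(\omega)}
$$
are finite in $U$. By \eqref{qadd}, $\log W_k$ is additive in $k$ up to an error $2B|\lambda|$. So there is a convex function $\Pi$ on $U$ with
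\begin{equation}\label{gibbs}
|\log W_k(\lambda,z)-k\Pi(\lambda,z)|\le2B|\lambda|\qquad\hbox{for all }k .
\end{equation}
Since $n(\omega)\ge k$, the function $\Pi(\lambda,z)+z$ is nonincreasing in $z$.

\begin{lemma}\label{l_eq}
$\Pi(\lambda,H(\lambda))=0$ for all $\lambda$ near $\lambda_1$.
\end{lemma}
\begin{proof}
Let $(\lambda,z)\in U$. By Proposition \ref{p_dec}, the series $\sum_ne^{-zn}\E\,e^{\lambda|Z_n|}$ converges if and only if $\sum_kW_k(\lambda,z)$ does. By \eqref{gibbs} this means $\Pi(\lambda,z)<0$. So $\Pi<0$ for $z>H(\lambda)$ and $\Pi\ge0$ for $z<H(\lambda)$. It remains to use the continuity of $\Pi$.
\end{proof}

Let $\nu_k(\omega)=\mu(\omega)e^{\lambda_1|\omega|-hn(\omega)}/W_k(\lambda_1,h)$, a probability measure on $\A^k$. By \eqref{qadd} there is $c>0$ such that for all $j,k$
\begin{equation}\label{qprod}
c\,\nu_j(\omega)\nu_k(\omega')\le\nu_{j+k}(\omega\omega')\le c^{-1}\nu_j(\omega)\nu_k(\omega').
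\end{equation}
In particular, under $\nu_k$ the conditional law of the last $k-j$ letters, given the first $j$, is at least $c^2\nu_{k-j}$.

\subsection{Differentiability and strict convexity}

The next proof is a version of Landau's argument against the coexistence of phases in dimension one.

\begin{lemma}\label{l_diff}
The function $\Pi$ is differentiable at $(\lambda_1,h)$.
\end{lemma}
\begin{proof}
By convexity it is enough to show that both partial derivatives exist. Take either $\phi(t)=\Pi(\lambda_1+t,h)$ and $S=|\omega|$, or $\phi(t)=\Pi(\lambda_1,h+t)$ and $S=-n(\omega)$. By \eqref{gibbs}, uniformly in $k$ and in small $t$,
\begin{equation}\label{mgf}
\E_{\nu_k}e^{tS}=e^{k\phi(t)+O(1)} .
\end{equation}
Suppose that the one-sided derivatives of $\phi$ at $0$ satisfy $v_-<v_+$.

Since $\phi(t)\ge tv_+$, there is $c_1\in(0,1)$ such that $\E_{\nu_k}e^{t(S-kv_+)}\ge c_1$. Fix $\eta>0$ and take $t=\log(2/c_1)/(k\eta)$. The event $\{S/k<v_+-\eta\}$ contributes at most $c_1/2$ to this expectation. The contribution of $\{S/k>v_++\eta\}$ tends to zero as $k\to\infty$, by \eqref{mgf} at a fixed small $t_1>0$ with $\phi(t_1)<t_1(v_++\eta/2)$. On the remaining event the integrand is at most $2/c_1$. Hence
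$$
\liminf_{k\to\infty}\nu_k\big(|S/k-v_+|\le\eta\big)\ge c_1^2/4,
$$
and $c_1$ does not depend on $\eta$. The same holds for $v_-$.

Now apply \eqref{qprod} and \eqref{qadd} to blocks of lengths $\lfloor\alpha k\rfloor$ and $k-\lfloor\alpha k\rfloor$. For all $\alpha\in(0,1)$ and $\eta>0$ we get
$$
\liminf_{k\to\infty}\nu_k\big(|S/k-\alpha v_+-(1-\alpha)v_-|\le2\eta\big)\ge c\,c_1^4/16 .
$$
Taking $\eta$ small, we can make arbitrarily many of these events disjoint. This is a contradiction.
\end{proof}

\begin{lemma}\label{l_tight}
Let $v\in\mathbb R$ and $S(\gamma)=|\gamma|-v\,n(\gamma)$. If the laws of $S$ under $\nu_k$, $k\ge1$, form a tight family, then $\mu$ is arithmetic.
\end{lemma}
\begin{proof}
We first show that $S$ is bounded on $\bigcup_k\A^k$. Choose $E$ with $\nu_k(|S|\le E)\ge1/2$ for all $k$. Suppose that $S$ is unbounded. Given $F>0$, take $\omega^*\in\A^m$ with $|S(\omega^*)|>2F+2B$. For $\omega=w_1\cdots w_k$ let $\tau$ be the first $j$ with $|S(w_1\cdots w_j)|>F$. If $\omega^*$ occurs in $\omega$, then $\tau\le k$ by \eqref{qadd}. By \eqref{qprod}, each block of $m$ letters equals $\omega^*$ with conditional probability at least $c^3\nu_m(\omega^*)$, given the preceding letters. So $\nu_k(\tau\le k)\to1$. Given the letters up to time $\tau$, the rest of the word has $|S|\le E$ with probability at least $c^2/2$. Hence
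$$
\liminf_{k\to\infty}\nu_k\big(|S|>F-E-2B\big)\ge c^2/2\qquad\hbox{for every }F,
$$
which contradicts tightness.

It follows that $S(V)$ is bounded over all words $V$ for which the first and last markers of $sVs$ are cuts, because then $b^RVa^R$ is a product of letters of $\A$.

Let $\gamma$ be any word. Appending $a^R$ if necessary changes $S(\gamma)$ by a bounded amount, so we may assume that $|\gamma|>2C_0+5\delta$. Choose $u$ and $u'$ by \eqref{select} for the points $\gamma o$ and $\gamma^{-1}o$, respectively. Put $V=u^J\gamma u'^J$. By Lemma \ref{l_chain},
$$
(u^{-i}o|\gamma u'^jo)_o\le C_0+3\delta\qquad\hbox{for all }i,j\ge0 .
$$
Together with the choice of $u'$, this gives $S(V)=S(u^J)+S(\gamma)+S(u'^J)+O(1)$, uniformly in $\gamma$ and $J$.

If $J$ is large in terms of $\gamma$, then each point $y$ of $V$ after $u^Jo$ satisfies
$$
(y|u^Jo)_o\ge|u^J|-\max\{C_0+3\delta,\,Dn(\gamma)\}>C_0+\delta .
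$$
By \eqref{ab} and \eqref{hyp}, the pair $(b^R,V)$ is then $(C_0+\delta)$-compatible. By symmetry, so is $(V,a^R)$. By Corollary \ref{c_glue}, the end markers of $sVs$ are $K_*$-good, so they are cuts. The same is true with $u^J$ or $u'^J$ in place of $V$. Thus $S(V)$, $S(u^J)$ and $S(u'^J)$ are bounded uniformly, and so is $S(\gamma)$.
\end{proof}

\begin{theorem}\label{t_c1}
The Hamiltonian $H$ is continuously differentiable on $\Gamma$. If $\mu$ is not arithmetic, it is strictly convex on $\Gamma$.
\end{theorem}
\begin{proof}
We have $\partial_z\Pi\le-1$, and $H$ is Lipschitz. So Lemmas \ref{l_eq} and \ref{l_diff} give $H'(\lambda_1)=-\partial_\lambda\Pi/\partial_z\Pi$. A differentiable convex function is continuously differentiable.

Suppose that $H$ is affine with slope $v$ near $\lambda_1$. Then $\Pi(\lambda_1+t,h+tv)=0$ for small $|t|$. By \eqref{gibbs}, the expectations $\E_{\nu_k}e^{t(|\omega|-vn(\omega))}$ are bounded in $k$ for both signs of $t$. By Lemma \ref{l_tight}, $\mu$ is arithmetic.
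\end{proof}

\subsection{The skewed operator and analyticity}

\begin{lemma}\label{l_op}
Assume {\rm(S)} or {\rm(F)}. There are a set $\Xi$, maps $\xi\mapsto w\xi$ of $\Xi$ for $w\in\A$, and a function $\beta(w,\xi)$ with the following properties.

{\rm(i)} Extend $\beta$ by the rule $\beta(\omega\omega',\xi)=\beta(\omega,\omega'\xi)+\beta(\omega',\xi)$. Then $\big|\beta(\omega,\xi)-|\omega|\big|\le2B$ for all $\omega$ and $\xi$.

{\rm(ii)} The operator
$$
\mathcal L_{\lambda,z}f(\xi)=\sum_{w\in\A}\mu(w)e^{\lambda\beta(w,\xi)-zn(w)}f(w\xi)
$$
acts on a Banach space of bounded functions on $\Xi$, whose norm dominates the supremum norm, and it is analytic in $(\lambda,z)$ near $(\lambda_1,h)$.

{\rm(iii)} $\mathcal L_{\lambda_1,h}$ has a simple isolated eigenvalue whose eigenfunction is bounded below by a positive constant.
\end{lemma}
\begin{proof}
\emph{Case} (S). Let $\Xi=\A^{\mathbb N}$, let $w\xi$ be the sequence $\xi$ preceded by $w$, and put
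$$
\beta(w,\xi)=\lim_{k\to\infty}\big(|w\xi_1\cdots\xi_k|-|\xi_1\cdots\xi_k|\big).
$$
Suppose that $\xi$ and $\xi'$ share their first $j$ letters. For $k,k'\ge j$ put $y=w\xi_1\cdots\xi_ko$ and $y'=w\xi'_1\cdots\xi'_{k'}o$, and let
$$
\Sigma=d(o,y)+d(wo,y'),\quad\Sigma'=d(o,y')+d(wo,y),\quad\Sigma''=d(o,wo)+d(y,y').
$$
By \eqref{qadd}, both $\Sigma$ and $\Sigma'$ are at least $\Sigma''+2|\xi_1\cdots\xi_j|-6B\ge\Sigma''+2j-6B$. By (S), $|e^{\varsigma\Sigma}-e^{\varsigma\Sigma'}|\le e^{\varsigma\Sigma''}$. Hence
$$
|\Sigma-\Sigma'|\le\varsigma^{-1}e^{6B\varsigma}e^{-2\varsigma j}.
$$
So the limit exists, and $\beta(w,\cdot)$ is H\"older continuous uniformly in $w$. Property (i) follows from \eqref{qadd}. On the space of bounded H\"older functions, the term of $\mathcal L_{\lambda,z}$ with index $w$ has norm at most $C\mu(w)|e^{\lambda|w|-zn(w)}|$, also for complex parameters. This gives (ii).

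Property (iii) is the Ruelle--Perron--Frobenius theorem for the full shift on a countable alphabet, \cite[Chapter 2]{MU}. It states the following. Suppose that the oscillation of $\varphi$ on cylinders of length $j\ge1$ is at most $C\vartheta^j$ with $\vartheta<1$, and that $\sum_w\sup_\xi e^{\varphi(w\xi)}<\infty$. Then the spectral radius of $f\mapsto\sum_we^{\varphi(w\,\cdot)}f(w\,\cdot)$ on bounded H\"older functions is a simple isolated eigenvalue, and its eigenfunction is bounded away from zero.

\emph{Case} (F). Let $\mathcal B$ be the finite set of vertices within distance $r_0=B+3\delta+1$ of $o$. For $y=\omega o$ with $\omega\in\A^k$, $k\ge1$, let $\xi_y$ be the restriction of $d(\cdot,y)-d(o,y)$ to $\mathcal B$. These functions are integer valued and bounded by $r_0$, so there are finitely many of them.

Let $w\in\A$ and $x\in w^{-1}\mathcal B$. We have $(w^{-1}o|y)_o\le B$ by \eqref{qadd}, and $(x|w^{-1}o)_o\ge\rho-r_0>B+\delta$. So $(x|y)_o\le B+\delta$. By \eqref{hyp}, the point of a geodesic $[x,y]$ at distance $(o|y)_x$ from $x$ is within $(x|y)_o+2\delta$ of $o$. Thus the geodesic meets $\mathcal B$, and
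$$
d(x,y)-d(o,y)=\min_{p\in\mathcal B}\big(d(x,p)+\xi_y(p)\big).
$$
It follows that $w\xi_y:=\xi_{wy}$ and $\beta(w,\xi_y):=d(o,wy)-d(o,y)$ depend only on $w$ and $\xi_y$. Property (i) follows from \eqref{qadd}. Let $\Xi$ be a minimal nonempty set of functions $\xi_y$ that is invariant under all $w\in\A$. Then $\mathcal L_{\lambda,z}$ is a finite matrix with analytic entries, which is nonnegative and irreducible for real parameters. The Perron--Frobenius theorem gives (iii).
\end{proof}

\begin{theorem}\label{t_an}
Under {\rm(S)} or {\rm(F)}, the Hamiltonian is real analytic on $\Gamma$. If $\mu$ is not arithmetic, then $H''>0$ on $\Gamma$.
\end{theorem}
\begin{proof}
By analytic perturbation theory \cite[Chapter VII]{Ka}, the eigenvalue and the eigenfunction of Lemma \ref{l_op} depend analytically on $(\lambda,z)$ near $(\lambda_1,h)$. For real parameters they are real, and the eigenfunction stays between two positive constants. By Lemma \ref{l_op}(i) and \eqref{gibbs}, the eigenvalue equals $e^{\Pi(\lambda,z)}$. So $\Pi$ is analytic. Lemma \ref{l_eq} and the implicit function theorem show that $H$ is analytic near $\lambda_1$.

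Suppose that $H''(\lambda_1)=0$, and put $v=H'(\lambda_1)$. Then $\phi(t)=\Pi(\lambda_1+t,h+tv)$ is $O(|t|^3)$. Let $f_t$ be the corresponding eigenfunction, and fix $\xi\in\Xi$. Write
$$
p(\omega)=\mu(\omega)e^{\lambda_1\beta(\omega,\xi)-hn(\omega)},\qquad\tilde S(\omega)=\beta(\omega,\xi)-vn(\omega).
$$
The eigenvalue equation gives $\sum_{\omega\in\A^k}p(\omega)e^{t\tilde S(\omega)}f_t(\omega\xi)=e^{k\phi(t)}f_t(\xi)$. We differentiate it twice at $t=0$, denoting derivatives in $t$ by dots:
$$
\sum_{\omega\in\A^k}p(\omega)\big[\tilde S^2f_0(\omega\xi)+2\tilde S\dot f_0(\omega\xi)+\ddot f_0(\omega\xi)\big]=\ddot f_0(\xi).
$$
Here $p$ is comparable with $\nu_k$ uniformly in $k$, the function $f_0$ is bounded below, and $\dot f_0,\ddot f_0$ are bounded. So $\E_{\nu_k}\tilde S^2$ is bounded in $k$. By Lemma \ref{l_op}(i) and Lemma \ref{l_tight}, $\mu$ is arithmetic.
\end{proof}

\subsection{The Legendre transform}

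Put $\zeta_0=\lim_{\lambda\downarrow\lambda_0}H'(\lambda)$ and $\zeta_1=\lim_{\lambda\to\infty}H'(\lambda)$. We can now state the main result.

\begin{theorem}\label{t_main}
Let $\mu$ be a non-elementary, non-arithmetic probability measure on a countable group of isometries of a geodesic hyperbolic space, and assume \eqref{bdd}. The rate function $L$ of $|Z_n|/n$ has the following properties.
\begin{itemize}
\item[\rm(a)] The interval $(\zeta_0,\zeta_1)$ contains the drift. On this interval $L$ is strictly convex and continuously differentiable.
\item[\rm(b)] If $\lambda_0=-\infty$, then $L=+\infty$ outside $[\zeta_0,\zeta_1]$. If $\lambda_0>-\infty$, then $L=+\infty$ outside $[0,\zeta_1]$, $L$ is continuously differentiable on $(0,\zeta_1)$, and
$$
L(\zeta)=L(0)+\lambda_0\zeta\qquad\hbox{for }0\le\zeta\le\zeta_0 .
$$
\item[\rm(c)] Under {\rm(S)} or {\rm(F)}, $L$ is real analytic on $(\zeta_0,\zeta_1)$, and $L''>0$ there.
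\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{t_c1}, $H'$ is an increasing homeomorphism of $\Gamma$ onto $(\zeta_0,\zeta_1)$, and its inverse is $L'$. The drift is $H'(0)$. This proves (a). The function $L$ is infinite outside the closure of the set of slopes of $H$. If $\lambda_0>-\infty$, then $H=H_*=-L(0)$ on $(-\infty,\lambda_0]$, and the subdifferential of $H$ at $\lambda_0$ is $[0,\zeta_0]$. This gives the formula in (b), and $L'(\zeta)\to\lambda_0$ as $\zeta\downarrow\zeta_0$. Finally, (c) follows from Theorem \ref{t_an} and the inverse function theorem.
\end{proof}

As in \cite{PPZ}, the affine part is the cost of a mixed strategy: the walk waits for a fraction $1-\zeta/\zeta_0$ of the time and moves with speed $\zeta_0$ during the rest.

For $g\in SL_2(\mathbb R)$ acting on the hyperbolic plane we have $|g|=2\log\|g\|$. So Theorem \ref{t_an} has the following consequence.

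\begin{corollary}
Let $\mu$ have countable bounded support in $SL_2(\mathbb R)$. Suppose that the semigroup it generates contains two hyperbolic matrices without a common eigenvector. Then $\lim\frac1n\log\E\|Z_n\|^\lambda$ is a real analytic function of $\lambda$ wherever it exceeds its infimum.
\end{corollary}

\section{Examples}\label{s_ex}

\subsection{A Lagrangian with an affine segment}

The mechanism here is that of interval maps with a neutral fixed point, see \cite{PS}.

\begin{proposition}
Let $f=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $g=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, $\mu(f)=p$ and $\mu(g)=1-p$. If $p>0$ is small, then $\lambda_0>-\infty$ and $\zeta_0>0$. In particular, $L$ is not strictly convex.
\end{proposition}
\begin{proof}
The matrices $g$ and $fg$ are hyperbolic and have no common eigenvector. Since $|f^j|=2\log(j+1)+O(1)$, we have $H\ge\log p$, and $\mu$ is not arithmetic.

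Every word is uniquely a product $\omega f^j$, where $\omega$ is a word in the alphabet $\{f^ig:i\ge0\}$. The two columns of a product that ends with $g$ are comparable within a factor of $2$. Hence $|\omega\gamma|=|\omega|+|\gamma|+O(1)$ for all words $\gamma$. Also $|\omega|\ge|g^k|\ge c_2k$ if $\omega$ has $k$ letters, with $c_2>0$.

Define $W_k$ and $\Pi$ for this alphabet. They are finite for $z\ge\log p$ and $\lambda<-1/2$. For $z>\log p$, the series $\sum_ne^{-zn}\E\,e^{\lambda|Z_n|}$ converges if and only if $\Pi(\lambda,z)<0$. We have
$$
\Pi(-2,\log p)=\log\frac{1-p}p+O(1),
$$
which is positive for small $p$. The function $\Pi(\cdot,\log p)$ is continuous and increases with slope at least $c_2$. So it vanishes at some $\lambda_*<-2$, and $H(\lambda)=\log p$ for $\lambda\le\lambda_*$.

Let $\lambda\in[\lambda_*,-2]$, and normalize the terms of $W_k(\lambda,\log p)$ to a probability measure. Each letter equals $f^ig$ with probability at most $C(i+1)^{-4}$, so the mean of $n(\omega)$ is at most $C'k$. By Jensen's inequality, for $t>0$,
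$$
\Pi(\lambda,\log p+t)\ge\Pi(\lambda,\log p)-C't\ge c_2(\lambda-\lambda_*)-C't .
$$
Therefore $H(\lambda)\ge\log p+c_2(\lambda-\lambda_*)/C'$. Thus $\lambda_0=\lambda_*$ and $\zeta_0\ge c_2/C'$.
\end{proof}

\subsection{A nowhere analytic Lagrangian}

It is known that many-body interactions of unbounded range can destroy the analyticity of a free energy, see \cite{DM}. We build such an interaction into a hyperbolic metric.

\begin{proposition}
There is an action of the free group $F=\langle a,b\rangle$ on a geodesic hyperbolic space such that the measure $\mu=\frac12(\delta_a+\delta_b)$ is non-elementary and non-arithmetic, and $H$ is not of class $C^3$ on any interval. The function $L$ is not analytic on any subinterval of $(\zeta_0,\zeta_1)$.
\end{proposition}
\begin{proof}
Let $\ell_0$ be the word length on $F$ in which $a^{\pm1}$ has weight $1$ and $b^{\pm1}$ has weight $2$. Given integers $N_k\ge2$ and sets $\mathcal F_k\subset\{a,b\}^{N_k}$, let $\psi_k(g)$ be the number of occurrences of elements of $\mathcal F_k\cup\mathcal F_k^{-1}$ in the reduced word $g$. Put
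$$
\ell_k=\ell_{k-1}+2^{-k}N_k^{-1}\psi_k,\qquad\ell=\lim_{k\to\infty}\ell_k .
$$
For a reduced product $gg'$ we have $0\le\ell(gg')-\ell(g)-\ell(g')\le1$, and the same holds for each $\ell_k$. Hence $d(x,y)=\ell(x^{-1}y)+1$ for $x\ne y$ defines a left invariant metric on $F$.

Up to a bounded error, $(x|y)_p$ equals $\ell(p^{-1}m)$, where $m$ is the median of $p,x,y$ in the Cayley tree. Since $\ell$ increases along the geodesics of the tree, $d$ satisfies \eqref{hyp}. The injective hull of $(F,d)$ is a geodesic hyperbolic space that contains $F$ isometrically, and the action extends to it, see \cite{Lang}. The elements $a,b$ are loxodromic with disjoint fixed points. Also $\ell(a^n)\le3n/2$ and $\ell(b^n)\ge2n$, so $\mu$ is not arithmetic.

Let $H_k$ be the Hamiltonian defined by $\ell_k$. It is the pressure of a finite range potential on the full shift that is not cohomologous to a constant. Hence $H_k$ is analytic and $H_k''>0$, see \cite[Chapter 4]{PP}. Moreover, $|H(\lambda)-H_k(\lambda)|\le|\lambda|\sum_{j>k}2^{-j}/N_j$.

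Fix a dense sequence of nonzero reals $t_k$. We choose $N=N_k$ and $\mathcal F_k$ inductively. Put
$$
\mathcal F_k=\{w\in\{a,b\}^N:\ \ell_{k-1}(w)\ge NH_{k-1}'(t_k)\},\qquad\tau=\tau_k=N^{-2/5},
$$
and consider the four points $\lambda=t_k\pm\tau$, $t_k\pm3\tau$. Let $\nu^\lambda_n$ be the probability measure on $\{a,b\}^n$ proportional to $e^{\lambda\ell_{k-1}}$. These measures satisfy the analogues of \eqref{gibbs} and \eqref{qprod}, with constants that do not depend on $N$.

Let $\mathcal G=\mathcal F_k$ if $\lambda<t_k$, and $\mathcal G=\{a,b\}^N\setminus\mathcal F_k$ if $\lambda>t_k$. The exponential Chebyshev inequality and $H''_{k-1}(t_k)>0$ give
$$
\pi:=\nu_N^\lambda(\mathcal G)\le Ce^{-cN\tau^2}\to0\qquad\hbox{as }N\to\infty .
$$
Let $\chi_i$ be the indicator that the $N$ letters starting at position $i$ form a word of $\mathcal G$. Under $\nu_n^\lambda$, its conditional mean given the earlier letters is at most $C\pi$. For bounded $y$ it follows that
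$$
-\frac{C\pi}N\le\frac1n\log\E_{\nu^\lambda_n}\exp\Big(\frac yN\sum_i\chi_i\Big)\le\frac{C\pi}N .
$$
The lower bound is Jensen's inequality. The upper bound is H\"older's inequality over the $N$ residue classes of $i$, in each of which the windows are disjoint. Consequently, at the four points,
$$
N\big(H_k(\lambda)-H_{k-1}(\lambda)\big)=2^{-k}t_k\mathbf 1_{\{\lambda>t_k\}}+o(1)\qquad\hbox{as }N\to\infty .
$$

Let $\mathcal D_k\varphi=\varphi(t_k+3\tau)-3\varphi(t_k+\tau)+3\varphi(t_k-\tau)-\varphi(t_k-3\tau)$. Since $\mathcal D_kH_{k-1}=O(\tau^3)=o(1/N)$, we get $\mathcal D_kH_k=(-2^{1-k}t_k+o(1))/N$. So $|\mathcal D_kH_k|/\tau^3$ is of order $N^{1/5}$. We choose $N_k\ge k$ so large that this ratio exceeds $k+1$. We also require that $|\mathcal D_j(H_k-H_{k-1})|\le2^{-k}\tau_j^3$ for all $j<k$, which holds for large $N_k$. Then $|\mathcal D_kH|\ge k\tau_k^3$ for every $k$, and $\tau_k\to0$. Hence $H$ is not $C^3$ on any interval.

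Suppose that $L$ is analytic on a subinterval of $(\zeta_0,\zeta_1)$. By Theorem \ref{t_main}(a), $L''>0$ on a smaller interval. Then $H'=(L')^{-1}$ is analytic on an interval, which is a contradiction.
\end{proof}

\end{document}
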